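\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\Frad}{\mathcal{F}_{\mathrm{rad}}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\ran}{Ran}
\DeclareMathOperator{\re}{Re}

\title[Ground State of the Dirac Polaron]
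{A Short Proof that the Dirac Polaron Has a Ground State}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Dirac polaron $H(\bp)$ is a Dirac particle of mass $m$ and total momentum
$\bp$, minimally coupled to the quantized radiation field. I.~Sasaki proved that
its lowest energy $E(\bp,m)$ is an eigenvalue, at any coupling, if the cutoff
function is infrared regular and $E(\bp,m)<E(\bp,0)$. We give a short and
self-contained proof of this theorem. It rests on an inequality between Dirac
matrices, the pull-through formula for approximate eigenvectors, and a
projection of finite rank. The symmetry and differentiability of the cutoff
function, which were assumed in the original proof, are not needed.
\end{abstract}
\maketitle

\section{Introduction}
The Dirac-Maxwell model couples a single Dirac particle to photons. Its states
lie in $L^2(\BR^3;\BC^4)\otimes\Frad$, where $\Frad$ is the photon Fock space,
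and its energy is
\[
 \balpha\cdot(-i\nabla_{\mathbf{x}}-q\bA(\mathbf{x}))+m\beta+H_f .
\]
Here $q\in\BR$ is the charge, $\bA(\mathbf{x})$ is the quantized vector potential
with cutoff function $\hat\rho$, and $H_f$ is the photon energy.
A.~Arai \cite{Arai} decomposed this operator along the total momentum
$\bp\in\BR^3$. The fibers
\begin{equation}\label{fiber}
 H(\bp,m)=\balpha\cdot\bp+m\beta+H_f-\balpha\cdot(d\Gamma(\bk)+q\bA),
 \qquad \bA=\bA(\mathbf{0}),
\end{equation}
act on $\BC^4\otimes\Frad$ and define the \emph{Dirac polaron}. I.~Sasaki showed
in \cite{Sasaki05} that their lowest energy $E(\bp,m)$ is finite. The main
theorem of his paper \cite{Sasaki} says that $E(\bp,m)$ is an eigenvalue for
every $q$, provided that $\hat\rho$ is infrared regular and that
\begin{equation}\label{bind}
 E(\bp,m)<E(\bp,0).
\end{equation}
In addition, $\hat\rho$ is there spherically symmetric and piecewise $C^1$, with
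further conditions on its support and its gradient.

The proof in \cite{Sasaki} has three parts. First, a lower bound on
$E(\bp-\bk,m)-E(\bp,m)+|\bk|$ is derived from rotation invariance and a study of
concave functions, following \cite{LMS}. Second, the photons are given a mass,
and ground states of the massive model are taken from \cite{Arai}. Third, the
mass is removed by the photon derivative bound of M.~Griesemer, E.~H.~Lieb and
M.~Loss \cite{GLL} and the Rellich-Kondrashov theorem. Other ways to remove a
boson mass are known. C.~G\'erard \cite{Gerard} localized the bosons in position
space, and T.~N.~Dam and J.~S.~M{\o}ller \cite{DM} simplified his argument for
spin-boson type models. Compactness criteria of Kolmogorov-Riesz type are given in
\cite{HM,HHS}. These arguments also start from ground states of a regularized
model, whose existence is a separate theorem.

In this paper we replace each of the three parts by a short computation.
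\begin{enumerate}
\item[(i)] The lower bound follows from \eqref{bind} and the identity
$(s\beta-\balpha\cdot\bk)^2=s^2+|\bk|^2$ (Lemma \ref{Lgap}). No symmetry is used.
\item[(ii)] No existence theorem for massive photons is needed. Approximate
eigenvectors, which exist by the definition of the spectrum, obey the
pull-through formula up to a negligible error (Lemma \ref{Lpull}).
\item[(iii)] Freezing the resolvent in that formula on small cells of momentum
space shows that the photons essentially occupy finitely many modes
(Lemma \ref{Lmodes}). This replaces derivative bounds, position localization and
compact embeddings.
\end{enumerate}

Several ingredients are borrowed. The regularized Hamiltonian is the one used in
\cite{Sasaki}. Step (i) is a quantitative form of the observation in
\cite[Lemma C.12]{Sasaki} that $\beta$ has expectation zero in an eigenvector of
$\balpha\cdot\bk$, $\bk\ne\mathbf{0}$. The idea of showing that a weak limit is
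nonzero by combining the pull-through formula with an inequality like
\eqref{proj} below is G\'erard's \cite{Gerard}. Cells in momentum space are
familiar from lattice approximations of massive Hamiltonians, e.g.\ \cite{AH};
here we discretize only one vector-valued function.

Sections \ref{Sdef} and \ref{Sfiber} fix the notation. The theorem is stated in
Section \ref{Sthm} and proved in Section \ref{Sproof}. For completeness,
Appendix \ref{Aself} proves the known self-adjointness and semi-boundedness of
\eqref{fiber}. Apart from elementary spectral theory, we quote only the theorems
of Kato-Rellich and W\"ust.

\section{Definitions of the Model}\label{Sdef}
Points of $X:=\BR^3\times\{1,2\}$ are written $\xi=(\bk,\lambda)$, and
$\int d\xi:=\sum_\lambda\int d\bk$. Let $\Frad$ be the symmetric Fock space over
$\fh:=L^2(X)$, and let $\cK:=\BC^4\otimes\Frad$. Inner products are antilinear in
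the first argument. With $\omega(\bk):=|\bk|$, the operators
\[
 N_f:=d\Gamma(1),\qquad H_f:=d\Gamma(\omega),\qquad \bP_f:=d\Gamma(\bk)
\]
multiply the $n$-photon component $\Psi^{(n)}$ of $\Psi\in\cK$ by $n$,
$\sum_i|\bk_i|$ and $\sum_i\bk_i$, respectively. We call $\Psi$ \emph{finite} if
$\Psi^{(n)}=0$ for all large $n$, and we denote by $\cD$ the space of finite
vectors in $\dom(H_f)$.

The Dirac matrices $\alpha_1,\alpha_2,\alpha_3,\beta$ are Hermitian, anticommute
pairwise and have square $1$. Thus
\begin{equation}\label{clifford}
 (\balpha\cdot\mathbf{v}+s\beta)^2=|\mathbf{v}|^2+s^2,
 \qquad \mathbf{v}\in\BR^3,\ s\in\BR .
\end{equation}
Let $\be(\bk,1),\be(\bk,2)\in\BR^3$ be any Borel measurable orthonormal pair
perpendicular to $\bk$. As in \cite{Sasaki}, the cutoff function always satisfies
$\hat\rho,\ \omega^{-1}\hat\rho\in L^2(\BR^3)$. We put
\[
 \bg(\xi):=\frac{\hat\rho(\bk)}{|\bk|^{1/2}}\,\be(\xi),\qquad
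 A_j:=\frac{1}{\sqrt2}\big(a(g_j)+a(g_j)^*\big),\quad j=1,2,3,
\]
where $a(\cdot)$ is the annihilation operator. Note that $g_j$ and
$\omega^{-1/2}g_j$ lie in $\fh$.

For a finite vector $\Psi$ and almost every $\xi$, define $a(\xi)\Psi\in\cK$ by
\[
 (a(\xi)\Psi)^{(n)}(\xi_1,\dots,\xi_n)
 :=\sqrt{n+1}\,\Psi^{(n+1)}(\xi,\xi_1,\dots,\xi_n).
\]
Then $a(f)\Psi=\int\overline{f(\xi)}\,a(\xi)\Psi\,d\xi$. The function
$\xi\mapsto a(\xi)\Psi$ is an element of $L^2(X;\cK)=\fh\otimes\cK$, which we
denote by $\sa\Psi$. The following standard facts are read off from the
definition. For every orthogonal projection $Q$ on $\fh$,
\begin{equation}\label{count}
 \norm{(Q\otimes1)\sa\Psi}^2=\inner{\Psi}{d\Gamma(Q)\Psi},\qquad
 \int\norm{(N_f+1)^{-1/2}a(\xi)\Psi}^2d\xi\le\norm{\Psi}^2 .
\end{equation}
If $\Psi\in\cD$, then for almost every $\xi$ we have $a(\xi)\Psi\in\cD$ and
\begin{equation}\label{ccr}
\begin{aligned}
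 a(\xi)\,d\Gamma(w)\Psi&=(d\Gamma(w)+w(\bk))\,a(\xi)\Psi,
   \qquad w=1,\ \omega,\ k_j,\\
 a(\xi)A_j\Psi&=A_j\,a(\xi)\Psi+2^{-1/2}g_j(\xi)\Psi .
\end{aligned}
\end{equation}

\section{The Fiber Hamiltonian $H(\bp,m)$}\label{Sfiber}
We define $H(\bp,m)$ on $\dom(H_f)\subset\cK$ by \eqref{fiber}, and we set
$M:=H_f+N_f$. The next proposition is known \cite{Arai,Sasaki05,Sasaki}; a proof
is included in Appendix \ref{Aself}.

\begin{prop}\label{Pself}
Let $\bp\in\BR^3$ and $m,q\in\BR$. Then $H(\bp,m)$ is bounded from below and
essentially self-adjoint on $\cD$. For $\nu>0$, the operator $H(\bp,m)+\nu M$ is
self-adjoint on $\dom(M)$ and has $\cD$ as a core.
\end{prop}

The lowest energy is $E(\bp,m):=\inf\sigma(\overline{H(\bp,m)})$. A \emph{ground
state} is an eigenvector of $\overline{H(\bp,m)}$ with this eigenvalue.

\section{Existence of a Ground State}\label{Sthm}
\begin{thm}\label{T}
Let $\bp\in\BR^3$ and $m,q\in\BR$. Suppose that
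$\omega^{-3/2}\hat\rho\in L^2(\BR^3)$ and $E(\bp,m)<E(\bp,0)$. Then
$\overline{H(\bp,m)}$ has a ground state.
\end{thm}

\begin{rem}
Theorem \ref{T} contains all three existence theorems of \cite{Sasaki}.
Theorems 4.2 and 4.4 there assume our hypotheses, among others. Theorem 4.1 there
assumes \eqref{bind}, spherical symmetry and
\[
 \int_{\BR^3}\frac{q^2}{(E(\bp-\bk,m)-E(\bp,m)+|\bk|)^2}\,
 \frac{|\hat\rho(\bk)|^2}{|\bk|}\,d\bk<1 .
\]
Since $\norm{\balpha\cdot\bk}=|\bk|$, the first denominator is at most
$4|\bk|^2$. So this condition gives $\omega^{-3/2}\hat\rho\in L^2$ if $q\ne0$.
If $q=0$, we may replace $\hat\rho$ by $0$.
\end{rem}

\begin{rem}
Trial vectors without photons give $E(\bp,m)\le-\sqrt{|\bp|^2+m^2}$, so
\eqref{bind} holds for large $|m|$. It is conjectured in \cite{Sasaki} that it
holds for all $m\neq0$. We do not address that question.
\end{rem}

\section{Proof of Theorem \ref{T}}\label{Sproof}
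We abbreviate $H:=H(\bp,m)$, $E:=E(\bp,m)$ and $\delta:=E(\bp,0)-E>0$. In
particular $m\neq0$. For $\nu>0$ let
\[
 H_\nu:=H+\nu M,\qquad E_\nu:=\inf\sigma(H_\nu).
\]
By Proposition \ref{Pself}, $E$ and $E_\nu$ are the infima of the expectations of
$H$ and $H_\nu$ over the unit vectors of $\cD$. Hence $E_\nu\downarrow E$ as
$\nu\downarrow0$. From now on, $\nu\in(0,1]$ is so small that
$E_\nu-E\le\min\{1,\delta/2\}$. The operator
\[
 L_\nu(\bk):=H_\nu-E_\nu-\balpha\cdot\bk+(1+\nu)|\bk|+\nu
\]
is self-adjoint on $\dom(M)$, and $L_\nu(\bk)\ge\nu$ because
$\balpha\cdot\bk\le|\bk|$. Let $R_\nu(\bk)$ be its inverse.

\begin{lem}\label{Lgap}
There is a constant $c>0$ such that, with $\Delta(\bk):=c\min\{|\bk|,1\}$,
\[
 \norm{R_\nu(\bk)}\le\Delta(\bk)^{-1},\qquad
 \norm{(N_f+1)^{1/2}R_\nu(\bk)}^2\le2\nu^{-3}
\]
for all $\nu$ and all $\bk\ne\mathbf{0}$.
\end{lem}
\begin{proof}
We have both $H_\nu-E_\nu\ge0$ and
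$H_\nu-E_\nu-m\beta\ge E(\bp,0)-E_\nu\ge\delta/2$. Therefore
$H_\nu-E_\nu\ge t(m\beta+\delta/2)$ for every $t\in[0,1]$. By \eqref{clifford},
\[
 L_\nu(\bk)\ge\frac{t\delta}{2}+|\bk|+(tm\beta-\balpha\cdot\bk)
 \ge\frac{t\delta}{2}+|\bk|-\sqrt{|\bk|^2+t^2m^2}
 \ge\frac{t\delta}{2}-\frac{t^2m^2}{2|\bk|}.
\]
Take $t=\theta\min\{|\bk|,1\}$ with $\theta:=\min\{1,\delta/(2m^2)\}$. The right
side is then at least $t\delta/4$, which proves the first bound with
$c=\theta\delta/4$.

Next, $H_\nu-E_\nu\ge\nu N_f-1$ and $L_\nu(\bk)\ge\nu$ give
\[
 \nu(N_f+1)\le L_\nu(\bk)+1\le2\nu^{-1}L_\nu(\bk).
\]
Taking the expectation in $R_\nu(\bk)\Psi$ and using
$\norm{R_\nu(\bk)}\le\nu^{-1}$, we get the second bound.
\end{proof}

Since $E_\nu\in\sigma(H_\nu)$ and $\cD$ is a core for $H_\nu$, we can choose
$\Phi_\nu\in\cD$ with
\begin{equation}\label{weyl}
 \norm{\Phi_\nu}=1,\qquad \Theta_\nu:=(H_\nu-E_\nu)\Phi_\nu,\qquad
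 \norm{\Theta_\nu}\le\nu^2 .
\end{equation}
We set
\[
 G(\xi):=\frac{q}{\sqrt2}\,\balpha\cdot\bg(\xi),\qquad
 u_\nu(\xi):=R_\nu(\bk)G(\xi)\Phi_\nu .
\]
By Lemma \ref{Lgap},
\begin{equation}\label{F}
 \norm{u_\nu(\xi)}\le F(\xi):=\frac{\norm{G(\xi)}}{\Delta(\bk)}
 =\frac{|q|\,|\hat\rho(\bk)|}{\sqrt{2|\bk|}\,\Delta(\bk)} .
\end{equation}
The assumption $\omega^{-3/2}\hat\rho\in L^2$ ensures that $F\in L^2(X)$.

\begin{lem}[Pull-through formula]\label{Lpull}
In $L^2(X;\cK)$ we have $\norm{\sa\Phi_\nu-u_\nu}\le\sqrt{2\nu}$.
\end{lem}
\begin{proof}
The vector $\Theta_\nu$ is finite, and \eqref{ccr} gives
$a(\xi)\Theta_\nu=L_\nu(\bk)a(\xi)\Phi_\nu-G(\xi)\Phi_\nu$. Thus
\[
 a(\xi)\Phi_\nu-u_\nu(\xi)=R_\nu(\bk)a(\xi)\Theta_\nu
\]
for almost every $\xi$. By the adjoint of the second bound in Lemma \ref{Lgap},
and then by \eqref{count} and \eqref{weyl},
\[
 \norm{\sa\Phi_\nu-u_\nu}^2
 \le2\nu^{-3}\int\norm{(N_f+1)^{-1/2}a(\xi)\Theta_\nu}^2d\xi
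 \le2\nu^{-3}\norm{\Theta_\nu}^2\le2\nu. \qedhere
\]
\end{proof}

\begin{lem}[Finitely many modes]\label{Lmodes}
There is an orthogonal projection $Q$ of finite rank on $\fh$ such that
$\norm{((1-Q)\otimes1)u_\nu}\le1/2$ for all $\nu$.
\end{lem}
\begin{proof}
Choose $r\in(0,1)$ so that the $L^2$-norm of $F$ outside the shell
$S:=\{r\le|\bk|\le1/r\}$ is at most $1/4$. Divide $S$ into finitely many nonempty
Borel sets $S_i$ of diameter at most $\eta$, and pick $\bk_i\in S_i$. We have
$\norm{L_\nu(\bk)-L_\nu(\bk_i)}\le3|\bk-\bk_i|$ and $\Delta(\bk_i)\ge cr$. So the
resolvent identity and Lemma \ref{Lgap} give
\[
 \norm{R_\nu(\bk)-R_\nu(\bk_i)}\le\frac{3\eta}{cr\,\Delta(\bk)},
 \qquad \bk\in S_i .
\]
Consequently the function
$v_\nu(\xi):=\sum_i1_{S_i}(\bk)R_\nu(\bk_i)G(\xi)\Phi_\nu$ satisfies
\[
 \norm{u_\nu-v_\nu}\le\frac14+\frac{3\eta}{cr}\norm{F}\le\frac12
\]
for all $\nu$, once $\eta$ is fixed small enough. Let $Q$ project onto the span
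of the finitely many functions $1_{S_i}g_j$. Since
\[
 v_\nu=\frac{q}{\sqrt2}\sum_{i}\sum_{j=1}^3
 (1_{S_i}g_j)\otimes R_\nu(\bk_i)\alpha_j\Phi_\nu ,
\]
we have $((1-Q)\otimes1)v_\nu=0$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}]
Take $Q$ from Lemma \ref{Lmodes} and an integer $n>4\norm{F}^2$. Let $\Pi$ be the
orthogonal projection onto the finite-dimensional space
$\BC^4\otimes\bigoplus_{l=0}^n\otimes^l_{\mathrm{sym}}\ran Q$. The operators
$d\Gamma(1-Q)$ and $N_f$ commute and have spectrum in $\{0,1,2,\dots\}$, and
$\Pi$ is their joint spectral projection for $d\Gamma(1-Q)=0$, $N_f\le n$. Hence
\begin{equation}\label{proj}
 1-\Pi\le d\Gamma(1-Q)+N_f/n .
\end{equation}
By \eqref{count}, \eqref{F} and Lemmas \ref{Lpull} and \ref{Lmodes},
\begin{align*}
 1-\norm{\Pi\Phi_\nu}^2
 &\le\norm{((1-Q)\otimes1)\sa\Phi_\nu}^2+\frac1n\norm{\sa\Phi_\nu}^2\\
 &\le\Big(\frac12+\sqrt{2\nu}\Big)^2+\frac1n\big(\norm{F}+\sqrt{2\nu}\big)^2 .
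\end{align*}
As $\nu\to0$, the right side tends to a number less than $1/2$. Let $\Phi$ be the
weak limit of $\Phi_\nu$ along some sequence $\nu\to0$. Since $\Pi$ has finite
rank, $\norm{\Pi\Phi}^2\ge1/2$, so $\Phi\ne0$. Finally, for $\Psi\in\cD$,
\[
 \inner{(H-E)\Psi}{\Phi_\nu}
 =\inner{\Psi}{\Theta_\nu}+(E_\nu-E)\inner{\Psi}{\Phi_\nu}
  -\nu\inner{M\Psi}{\Phi_\nu}\longrightarrow0 .
\]
Thus $\Phi$ is orthogonal to $(H-E)\cD$. Because $H$ is essentially self-adjoint
on $\cD$, this means that $\Phi\in\dom(\overline H)$ and $\overline H\Phi=E\Phi$.
\end{proof}

\appendix
\section{Self-adjointness and Semi-boundedness}\label{Aself}
Let $T$ be self-adjoint and let $B$ be symmetric on $\dom(T)$, with
$\norm{B\Psi}\le s\norm{T\Psi}+s'\norm{\Psi}$. If $s\le1$, then $T-B$ is
essentially self-adjoint on every core for $T$ (W\"ust). If $s<1$, it is moreover
self-adjoint on $\dom(T)$ (Kato-Rellich). See
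\cite[Theorems X.12 and X.14]{RS}. We apply these theorems to
$B:=\balpha\cdot(\bP_f+q\bA)$, using the following inequality due to Sasaki
\cite{Sasaki05,Sasaki}.

\begin{lem}\label{Lrel}
There is $C\ge1$ such that $\norm{B\Psi}\le\norm{(H_f+C)\Psi}$ for all
$\Psi\in\dom(H_f)$.
\end{lem}
\begin{proof}
It suffices to treat $\Psi\in\cD$. Put $Z:=\norm{(H_f+1)^{1/2}\Psi}$ and
$\hat\bk:=\bk/|\bk|$. The Schwarz inequality gives
$\norm{a(g_j)\Psi}\le\norm{\omega^{-1/2}g_j}Z$, and
$\norm{a(g_j)^*\Psi}^2=\norm{a(g_j)\Psi}^2+\norm{g_j}^2\norm{\Psi}^2$. So
$\norm{\balpha\cdot\bA\Psi}\le\mathrm{const.}\,Z$. On the $n$-photon sector,
$H_f^2-|\bP_f|^2=\sum_{i\ne l}(|\bk_i||\bk_l|-\bk_i\cdot\bk_l)$. By the symmetry
of $\Psi^{(n)}$,
\[
 Y^2:=\norm{H_f\Psi}^2-\norm{\balpha\cdot\bP_f\Psi}^2
 =\int|\bk|\,\norm{(H_f-\hat\bk\cdot\bP_f)^{1/2}a(\xi)\Psi}^2d\xi .
\]
In the cross term of $\norm{B\Psi}^2$, we move the creation operators to the
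other side of the inner product and use \eqref{ccr} and the anticommutation
relations. With $\be=\be(\xi)$, this gives
\begin{multline*}
 \sqrt2\re\inner{\balpha\cdot\bP_f\Psi}{\balpha\cdot\bA\Psi}\\
 =\re\int\frac{\overline{\hat\rho(\bk)}}{|\bk|^{1/2}}
 \big\langle\Psi,\big(2\,\be\cdot\bP_f
 +(\balpha\cdot\be)(\balpha\cdot\bk)\big)a(\xi)\Psi\big\rangle\,d\xi .
\end{multline*}
Since $\be\perp\hat\bk$ and $|\bP_f|\le H_f$, we have the pointwise inequality of
multiplication operators
\[
 (\be\cdot\bP_f)^2\le H_f^2-(\hat\bk\cdot\bP_f)^2
 \le2H_f\,(H_f-\hat\bk\cdot\bP_f).
\]
By the Schwarz inequality, the last integral is therefore bounded in modulus by
$4\norm{\omega^{-1}\hat\rho}\,ZY+\sqrt2\norm{\hat\rho}\,Z^2$. Altogether, with
constants $C_1$ and $C\ge1$ independent of $\Psi$,
\begin{align*}
 \norm{B\Psi}^2&\le\norm{H_f\Psi}^2-Y^2+C_1(ZY+Z^2)\\
 &\le\norm{H_f\Psi}^2+CZ^2\le\norm{(H_f+C)\Psi}^2. \qedhere
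\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pself}]
The bounded term $\balpha\cdot\bp+m\beta$ may be dropped. The space $\cD$ is a
core for $H_f+\nu M$ for every $\nu\ge0$. By Lemma \ref{Lrel},
\[
 \norm{B\Psi}\le(1+\nu)^{-1}\norm{(H_f+\nu M)\Psi}+C\norm{\Psi},
\]
so the two quoted theorems give all statements on self-adjointness. Let
$T:=H_f+C$ and $0<t<1$. For every $s\ge0$ we have $\norm{tB(T+s)^{-1}}\le t$, and
hence $T-tB+s$ has a bounded inverse. The self-adjoint operator $T-tB$ is thus
nonnegative. Letting $t\to1$, we obtain $H_f-B\ge-C$.
\end{proof}

\end{document}
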